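\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vn}{\mathbin{\bar{\otimes}}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\HNN}{\operatorname{HNN}}
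\newcommand{\twoone}{II$_1$ }

\begin{document}

\title[On unique embeddings into non Gamma factors]
{On unique embeddings into non Gamma II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a non Gamma \twoone factor that contains every separable tracial von Neumann algebra, and in which the embedding is unique up to unitary conjugacy for every such algebra that has Haagerup's property, is Connes embeddable, has property (T), or has property Gamma. The Haagerup case is a theorem of Gao, Kunnawalkam Elayavalli, Patchell and Tan. We show that a class of separable algebras closed under subalgebras and corners embeds uniquely in some non Gamma factor if and only if it is not the class of all separable algebras. We also construct separable non Gamma factors in which any two embeddings of a property (T) algebra are exactly conjugate.
\end{abstract}
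\maketitle

\section{Statements of main results}

Say that a tracial von Neumann algebra $A$ \emph{embeds uniquely} in a \twoone factor $M$ if there is a unital trace preserving embedding $A\to M$, and any two such embeddings are unitarily conjugate. Gao, Kunnawalkam Elayavalli, Patchell and Tan \cite[Theorem A]{GKPT} constructed a non Gamma factor in which the separable algebras with Haagerup's property embed uniquely. They also showed that a factor in which all separable algebras embed uniquely is existentially closed, and so has property Gamma \cite[Theorem B]{GKPT}. This paper is about the range between these two results.

\subsection*{Conjugating separable subalgebras}
Call a class of separable tracial von Neumann algebras \emph{hereditary} if it is closed under isomorphism and under passing to von Neumann subalgebras and corners. Call it \emph{proper} if it omits at least one separable tracial von Neumann algebra. Our first result is the following.

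\begin{main}\label{thmA}
There is a non Gamma \twoone factor $M$ of density character $2^{\aleph_0}$ which contains every separable tracial von Neumann algebra, and in which such an algebra $A$ embeds uniquely whenever one of the following holds:
\begin{enumerate}
\item $A$ has Haagerup's property;
\item $A$ is Connes embeddable;
\item $A$ has property (T);
\item $A$ has property Gamma.
\end{enumerate}
Moreover, given any proper hereditary class $\cC$, one can choose $M$ so that every member of $\cC$ also embeds uniquely.
\end{main}

Every separable algebra is contained in one of type (3), by \cite{CDI}, and in one of type (4). So these two cases lie outside every proper hereditary class. For hereditary classes, Theorem \ref{thmA} is optimal.

\begin{main}\label{thmB}
Let $\cC$ be a hereditary class. There is a non Gamma \twoone factor in which every member of $\cC$ embeds uniquely if and only if $\cC$ is proper.
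\end{main}

Neither closure condition can be dropped here (Remark \ref{rem-closure}). The next result makes no assumption on the algebra being embedded, and it allows any separable non Gamma factor to serve as the witness to the failure of property Gamma.

\begin{main}\label{thmC}
Every separable non Gamma \twoone factor $N$ is contained in a non Gamma \twoone factor $M$ of density character $2^{\aleph_0}$, with $N'\cap M^\omega=\C$, that has the following property. For every separable tracial von Neumann algebra $A$, the embeddings $\pi:A\to M$ for which $\pi(A)'\cap M^\omega$ is diffuse form exactly one unitary conjugacy class. For these embeddings $\pi(A)'\cap M$ is diffuse as well.
\end{main}

In particular, $A$ embeds uniquely in this factor if and only if all of its embeddings have diffuse relative commutant.

We now describe the proofs. The transfinite tower of HNN extensions that we use is that of \cite{GKPT}, which builds on \cite{CIKE}. There, property Gamma is avoided by keeping a property (T) subfactor irreducible, and Haagerup's property is what allows this. Gao, Jekel, Kunnawalkam Elayavalli and Patchell \cite{GJKP} later proved fullness of a related tower without property (T), by showing that each of its steps is weakly coarse. Neither argument is available for Theorem \ref{thmA}. In that factor every property (T) subfactor has diffuse relative commutant, and we amalgamate over copies of all separable algebras.

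Instead we follow one spectral gap constant along the tower. Fix a finite family of unitaries in $M$, let $\gamma(M)$ be its spectral gap on $L^2(M)\ominus\C$, and let $\gamma(A\subset M)$ be its spectral gap on $L^2(M)\otimes_AL^2(M)$. We prove that
\[
\gamma(\HNN(M,A,\theta))\geq\min\{\gamma(M),\gamma(A\subset M),\gamma(\theta(A)\subset M)\},
\]
and that $\gamma(A\subset M)\geq\gamma(M)$ whenever $A'\cap M^\omega$ is diffuse. Neither inequality loses a constant, so they can be iterated through continuum many steps. Both rest on replacing a vector by its absolute value, as in the inequality of Araki and Yamagami \cite{AY}. Related monotonicity results for bimodule norms, going back to Haagerup, can be found in \cite[Appendix A]{BMO}.

\subsection*{Structural properties and a remaining question}
All Haar unitaries in the factor $M$ of Theorem \ref{thmA} are conjugate. Hence the indecomposability results of \cite[Section 3.3]{GKPT} apply: for instance, $M$ is prime and has no Cartan subalgebra. The same property shows that $2^{\aleph_0}$ is the smallest possible density character (Proposition \ref{prop-density}). The factor also has non positive 1-bounded entropy (Remark \ref{rem-entropy}).

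Theorem \ref{thmB} asks that the members of $\cC$ actually embed. One could ask instead for a non Gamma factor in which just its own separable subalgebras embed uniquely. Theorem \ref{thmA} achieves this for the subalgebras in any given proper hereditary class. We do not decide whether it can be achieved for all separable subalgebras at once. Proposition \ref{prop-endpoint} shows that such a factor would have to omit some separable algebra, have density character exactly $2^{\aleph_0}$, and contain a separable subfactor from which no Haar unitary is free.

\subsection*{Conjugating property (T) subalgebras}
In \cite[Theorem C]{GKPT} a separable factor is built in which isomorphic diffuse property (T) subalgebras are conjugate up to an arbitrarily small uniform perturbation. It is suggested at the end of \cite[Section 3.4]{GKPT} that exact conjugacy is unlikely to be possible in a separable factor. We show that it is possible, even without property Gamma.

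\begin{main}\label{thmD}
Every separable tracial von Neumann algebra is contained in a separable non Gamma \twoone factor $S$ such that any two embeddings into $S$ of a tracial von Neumann algebra with property (T) are unitarily conjugate.
\end{main}

We pass to a separable subfactor of the factor in Theorem \ref{thmA} in which approximate conjugacy survives, and then use property (T) and a maximality argument. Approximate conjugacy of embeddings in existentially closed factors was observed by Goldbring \cite{Go}.

\section{Preliminaries}

\subsection{Notation and background for \twoone factors}
Embeddings are unital, normal and trace preserving, and corners carry the normalized trace. Separability and density character refer to $\|\cdot\|_2$. We write $\fc=2^{\aleph_0}$, let $R$ be the hyperfinite \twoone factor, and fix a free ultrafilter $\omega$ on $\N$.

A \twoone factor $M$, separable or not, has \emph{property Gamma} if for every finite $X\subset M$ and $\eps>0$ there is a trace zero unitary $v\in M$ with $\max_{x\in X}\|[x,v]\|_2<\eps$. A separable tracial von Neumann algebra $A$ has property Gamma if $A'\cap A^\omega$ is diffuse. The two definitions agree for separable \twoone factors.

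\begin{thm}[{\cite[Theorem 2.1]{Co}}]\label{connes}
If $N$ is a separable non Gamma \twoone factor, there are a finite set $F\subset\cU(N)$ and $\kappa>0$ such that $\sum_{u\in F}\|[u,x]\|_2^2\geq\kappa\|x-\tau(x)\|_2^2$ for all $x\in N$.
\end{thm}

We use two standard facts freely. A tracial von Neumann algebra with a diffuse unital subalgebra is diffuse. If $P\subset pMp$ is a factor and $r\in P$ is a nonzero projection, then $y\mapsto ry$ is an isomorphism from $P'\cap pMp$ onto $(rPr)'\cap rMr$.

A tracial von Neumann algebra $A$ has \emph{property (T)} if for every $\eps>0$ there are a finite set $X\subset A$ and $\delta>0$ such that every tracial vector $\xi$ in an $A$-bimodule with $\max_{x\in X}\|x\xi-\xi x\|<\delta$ is within $\eps$ of a central vector. This property passes to corners. For a \twoone factor $Q$ it is equivalent to the definition of Connes and Jones \cite{CJ}: there are a finite set $F\subset\cU(Q)$ and $\kappa>0$ such that
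\begin{equation}\label{kazhdan}
\sum_{u\in F}\|u\xi-\xi u\|^2\geq\kappa\|\xi\|^2
\end{equation}
for every vector $\xi$ in every $Q$-bimodule without nonzero central vectors. No corner of an algebra with Haagerup's property contains a \twoone factor with property (T). For these facts see \cite{CJ}, \cite[Section 4]{Po1} and \cite[Chapters 14 and 16]{AP}.

\begin{thm}[{\cite[Theorem A]{CDI}}]\label{cdi}
Every separable tracial von Neumann algebra embeds in a \twoone factor with property (T).
\end{thm}

Factors with property (T) are separable. For $B\subset M$, we identify the $M$-bimodule $L^2(M)\otimes_BL^2(M)$ with $L^2(\langle M,e_B\rangle,\Tr)$.

\begin{thm}[{\cite[Theorem 2.1]{Po2}; see also \cite[Appendix F]{BO}}]\label{popa}
Let $P\subset pMp$ and $B\subset M$ be von Neumann subalgebras of a tracial von Neumann algebra. The following are equivalent.
\begin{enumerate}
\item The $P$-bimodule $pL^2(\langle M,e_B\rangle)p$ has a nonzero central vector.
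\item There are nonzero projections $r\in P$ and $q\in B$, a unital normal $*$-homomorphism $\psi:rPr\to qBq$, and a nonzero partial isometry $v\in rMq$ with $xv=v\psi(x)$ for all $x\in rPr$.
\end{enumerate}
\end{thm}

When these conditions hold we write $P\prec_MB$.

\subsection{Bimodules and HNN extensions}
Let $\cH$ be a right module over a tracial von Neumann algebra $B$, and let $\cM$ be the commutant of the right action. Then $\cM$ has a canonical semifinite trace $\Tr$, and
\begin{equation}\label{sauvageot}
L^2(\cM,\Tr)\cong\cH\otimes_B\overline{\cH}
\end{equation}
as $\cM$-bimodules \cite{Sa}. For a free product, the $M_1$-bimodule $L^2(M_1*M_2)\ominus L^2(M_1)$ is a multiple of the coarse bimodule $L^2(M_1)\otimes L^2(M_1)$.

Let $A\subset M$ and let $\theta:A\to M$ be an embedding. The HNN extension $\HNN(M,A,\theta)$ of \cite{Ue,FV} is a tracial von Neumann algebra generated by $M$ and a unitary $t$ with $tat^*=\theta(a)$ for $a\in A$. Put $A_1=A$ and $A_{-1}=\theta(A)$. A word $x_0t^{\eps_1}x_1\cdots t^{\eps_n}x_n$, with $n\geq1$, $x_i\in M$ and $\eps_i=\pm1$, is \emph{reduced} if $E_{A_{\eps_i}}(x_i)=0$ whenever $1\leq i<n$ and $\eps_i\neq\eps_{i+1}$. Reduced words are orthogonal to $M$, and together with $M$ they span a dense $*$-subalgebra. The next lemma is implicit in \cite[Section 3]{FV}.

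\begin{lem}\label{hnn-bimodule}
The $M$-bimodule $L^2(\HNN(M,A,\theta))\ominus L^2(M)$ is a direct sum of bimodules of the form $L^2(M)\otimes_{B_1}\cK\otimes_{B_2}L^2(M)$, where $B_1,B_2\in\{A,\theta(A)\}$ and $\cK$ is a $B_1$-$B_2$-bimodule.
\end{lem}

\begin{proof}
For $\eps=(\eps_1,\dots,\eps_n)$, let $\cK_\eps$ be the closed span of the reduced words $t^{\eps_1}x_1\cdots x_{n-1}t^{\eps_n}a$ with $a\in A_{\eps_n}$. Since $A_{-\eps_1}t^{\eps_1}=t^{\eps_1}A_{\eps_1}$, this is an $A_{-\eps_1}$-$A_{\eps_n}$-bimodule.

Let $w,w'$ be such words, with sign sequences $\eps,\eps'$, and let $x\in M$. We compute $E_M(w'^*xw)$ from the middle outwards. Suppose the middle is $t^{-\eps_i'}yt^{\eps_i}$. If $\eps_i'\neq\eps_i$, the whole word is reduced. Otherwise we may replace $y$ by $E_{A_{-\eps_i}}(y)$, because the difference gives a reduced word, and the middle then becomes an element of $A_{\eps_i}$. Hence $E_M(w'^*xw)=0$ if $\eps\neq\eps'$, while for $\eps=\eps'$ we have
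\[
E_M(w'^*xw)=E_M\big(w'^*E_{A_{-\eps_1}}(x)w\big)\in A_{\eps_n}.
\]
So the maps $x\otimes w\otimes y\mapsto xwy$ are isometries on $L^2(M)\otimes_{A_{-\eps_1}}\cK_\eps\otimes_{A_{\eps_n}}L^2(M)$ with mutually orthogonal ranges. These ranges contain all reduced words.
\end{proof}

\begin{thm}\label{ipp}
Let $P$ be a \twoone factor with property (T).
\begin{enumerate}
\item If $P$ is a subfactor of a corner of $L=M_1*M_2$, then $P\prec_LM_1$ or $P\prec_LM_2$.
\item If $P$ is a subfactor of a corner of $L=\HNN(M,A,\theta)$, with $A$ separable, then $P\prec_LM$.
\end{enumerate}
\end{thm}

Part (1) is due to Ioana, Peterson and Popa \cite[Theorem 4.3]{IPP}; see \cite[Theorem 5.4]{PV} for corners. Part (2) follows from its HNN version \cite[Theorem 3.4]{FV}. These results apply because property (T) makes the word length deformation converge uniformly on the unit ball of $P$. The algebras $M_1,M_2,M$ need not be separable, since $P$ lies in the free product, or the HNN extension, of separable subalgebras.

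\section{Proof of main results}

\subsection{Conjugating subalgebras while keeping a spectral gap}
In this subsection $F$ is a fixed finite family of unitaries, and every ambient tracial von Neumann algebra $M$ is assumed to contain $F$.

\begin{defn}
For a vector $\xi$ in an $M$-bimodule $\cH$, put
\[
\cE(\xi)=\sum_{u\in F}\|u\xi-\xi u\|^2,\qquad \gap(\cH)=\inf\{\cE(\xi):\xi\in\cH,\ \|\xi\|=1\},
\]
with $\gap(0)=\infty$. Define
\[
\gamma(M)=\inf\{\cE(x):x\in M,\ \tau(x)=0,\ \|x\|_2=1\},
\]
and for a subalgebra $B\subset M$ define $\gamma(B\subset M)=\gap(L^2(M)\otimes_BL^2(M))$.
\end{defn}

The gap of a direct sum is the infimum of the gaps of the summands. The inequality $\cE(x)\geq\kappa\|x-\tau(x)\|_2^2$ passes to ultrapowers and inductive limits, so $\gamma(M^\omega)=\gamma(M)$. If $M$ is diffuse and $\gamma(M)>0$, then $M$ is a non Gamma \twoone factor and $F'\cap M^\omega=\C$. Finally, if $B\subset M\subset\tilde M$, then $L^2(M)\otimes_BL^2(M)$ is an $M$-subbimodule of $L^2(\tilde M)\otimes_BL^2(\tilde M)$. Hence
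\begin{equation}\label{down}
\gamma(B\subset M)\geq\gamma(B\subset\tilde M).
\end{equation}

\begin{lem}\label{absolute}
Let $\cH_1,\cH_2$ be $M$-$B$-bimodules. Then
\[
2\gap(\cH_1\otimes_B\overline{\cH_2})\geq\gap(\cH_1\otimes_B\overline{\cH_1})+\gap(\cH_2\otimes_B\overline{\cH_2}).
\]
\end{lem}

\begin{proof}
Apply \eqref{sauvageot} to $\cH=\cH_1\oplus\cH_2$. The projections $p_i\in\cM$ onto $\cH_i$ commute with the image of $M$ in $\cM$, and $p_iL^2(\cM)p_j\cong\cH_i\otimes_B\overline{\cH_j}$ as $M$-bimodules.

For self-adjoint $X,Y\in L^2(\cM)$ with positive and negative parts $X_\pm,Y_\pm$, we have
\[
\Tr(|X||Y|)-\Tr(XY)=2\Tr(X_+Y_-)+2\Tr(X_-Y_+)\geq0.
\]
Thus $\||X|-|Y|\|_2\leq\|X-Y\|_2$. Taking $Y=uXu^*$ for $u\in F$ gives $\cE(|X|)\leq\cE(X)$.

Now let $\xi\in p_1L^2(\cM)p_2$ be a unit vector and put $X=\xi+\xi^*$. Then $|X|=|\xi^*|+|\xi|$, where $|\xi^*|\in p_1L^2(\cM)p_1$ and $|\xi|\in p_2L^2(\cM)p_2$ are unit vectors. The four corners are orthogonal subbimodules, so
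\[
\cE(|\xi^*|)+\cE(|\xi|)=\cE(|X|)\leq\cE(X)=\cE(\xi)+\cE(\xi^*)=2\cE(\xi).\qedhere
\]
\end{proof}

The next lemma says that the bimodule in the middle of a relative tensor product cannot lower the gap.

\begin{lem}\label{middle}
Let $B_1,B_2\subset M$, and let $\cK$ be a $B_1$-$B_2$-bimodule. Then
\[
\gap\big(L^2(M)\otimes_{B_1}\cK\otimes_{B_2}L^2(M)\big)\geq\tfrac12\big(\gamma(B_1\subset M)+\gamma(B_2\subset M)\big).
\]
In particular, if $A\subset B\subset M$, then $\gamma(A\subset M)\geq\gamma(B\subset M)$.
\end{lem}

\begin{proof}
For $B\subset M$, let $g(B)$ be the infimum of $\gap(L^2(M)\otimes_B\cK\otimes_BL^2(M))$ over all $B$-bimodules $\cK$. Taking $\cK=L^2(B)$ shows that $g(B)$ is finite.

Apply Lemma \ref{absolute} to the $M$-$B_1$-bimodules $\cH_1=L^2(M)$ and $\cH_2=L^2(M)\otimes_{B_2}\overline{\cK}$. Since
\[
\cH_2\otimes_{B_1}\overline{\cH_2}\cong L^2(M)\otimes_{B_2}(\overline{\cK}\otimes_{B_1}\cK)\otimes_{B_2}L^2(M),
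\]
we obtain
\begin{equation}\label{bootstrap}
2\gap\big(L^2(M)\otimes_{B_1}\cK\otimes_{B_2}L^2(M)\big)\geq\gamma(B_1\subset M)+g(B_2).
\end{equation}
Take $B_1=B_2=B$ and pass to the infimum over $\cK$. This gives $2g(B)\geq\gamma(B\subset M)+g(B)$, so $g(B)\geq\gamma(B\subset M)$ for every $B$. Substituting this in \eqref{bootstrap} proves the first claim. For the second, take $B_1=B_2=B$ and $\cK=L^2(B)\otimes_AL^2(B)$.
\end{proof}

\begin{prop}\label{hnn-gap}
For every $A\subset M$ and every embedding $\theta:A\to M$,
\[
\gamma(\HNN(M,A,\theta))\geq\min\{\gamma(M),\gamma(A\subset M),\gamma(\theta(A)\subset M)\}.
\]
\end{prop}

\begin{proof}
The trace zero part of $L^2(\HNN(M,A,\theta))$ is the orthogonal sum of $L^2(M)\ominus\C$ and the bimodules of Lemma \ref{hnn-bimodule}. Each summand is invariant under $\Ad(u)$ for $u\in F$. Apply Lemma \ref{middle} to the summands of the second kind.
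\end{proof}

\begin{prop}\label{commutant-gap}
If $A\subset M$ and $A'\cap M^\omega$ is diffuse, then $\gamma(A\subset M)\geq\gamma(M)$.
\end{prop}

\begin{proof}
Write $\tilde M=M^\omega$ and $\kappa=\gamma(M)=\gamma(\tilde M)$. Choose successively finer partitions of unity $\cP_n$ in $A'\cap\tilde M$, where $\cP_n$ consists of $2^n$ projections of trace $2^{-n}$. The algebras $B_n=\cP_n'\cap\tilde M$ decrease to an algebra $B$ containing $A$. So $E_{B_n}(x)=\sum_{p\in\cP_n}pxp$ converges to $E_B(x)$ in $\|\cdot\|_2$ for every $x\in\tilde M$.

For a finite sum $\xi=\sum_kx_k\otimes y_k$ in the algebraic tensor product $\tilde M\odot\tilde M$ and a projection $p$, put $\xi_p=\sum_kx_kpy_k\in\tilde M$. Then
\[
\sum_{p\in\cP_n}\|\xi_p\|_2^2=\sum_{k,l}\tau\big(y_l^*E_{B_n}(x_l^*x_k)y_k\big)\longrightarrow\|\xi\|^2,
\]
where $\|\xi\|$ is the norm in $L^2(\tilde M)\otimes_BL^2(\tilde M)$. Since $(u\xi-\xi u)_p=u\xi_p-\xi_pu$, we likewise have $\sum_{p\in\cP_n}\cE(\xi_p)\to\cE(\xi)$. Moreover $|\tau(\xi_p)|\leq C\tau(p)$ with $C=\sum_k\|y_kx_k\|$, so
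\[
\sum_{p\in\cP_n}|\tau(\xi_p)|^2\leq C^22^{-n}.
\]
Sum the inequalities $\cE(\xi_p)\geq\kappa(\|\xi_p\|_2^2-|\tau(\xi_p)|^2)$ over $p\in\cP_n$ and let $n\to\infty$. This gives $\cE(\xi)\geq\kappa\|\xi\|^2$, so $\gamma(B\subset\tilde M)\geq\kappa$ by density. By \eqref{down} and Lemma \ref{middle},
\[
\gamma(A\subset M)\geq\gamma(A\subset\tilde M)\geq\gamma(B\subset\tilde M)\geq\kappa.\qedhere
\]
\end{proof}

\subsection{Inductive constructions}
The bookkeeping in the next proof follows \cite[Section 3.2]{GKPT}. What changes is the rule that decides which pairs of embeddings are made conjugate.

\begin{thm}\label{tower}
Let $M_0$ be a diffuse tracial von Neumann algebra of density character at most $\fc$, let $F$ be a finite family in $\cU(M_0)$, and suppose that $\gamma(M_0)\geq\kappa>0$. There is an increasing chain $(M_\alpha)_{\alpha\leq\fc}$, with $M=M_\fc$, such that the following hold.
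\begin{enumerate}
\item Each $M_{\alpha+1}$ is either $M_\alpha$ or an HNN extension of $M_\alpha$ over a separable subalgebra. At limit ordinals, $M_\alpha$ is the inductive limit of its predecessors.
\item $M$ is a \twoone factor of density character $\fc$ with $\gamma(M)\geq\kappa$. Every separable subalgebra of $M$ lies in some $M_\alpha$ with $\alpha<\fc$.
\item Two embeddings $\pi_1,\pi_2$ of a separable algebra $A$ into $M$ are unitarily conjugate if $\gamma(\pi_i(A)\subset M)\geq\kappa$ for $i=1,2$. This inequality holds whenever $\pi_i(A)'\cap M^\omega$ is diffuse.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a map $\sigma:\fc\to\fc\times\fc$ which takes each value on an unbounded set, and such that the first coordinate of $\sigma(\alpha)$ is at most $\alpha$. To obtain one, split $\fc$ into sets $I_{\beta,\delta}$ of cardinality $\fc$, indexed by $\fc\times\fc$. For $\alpha\in I_{\beta,\delta}$ put $\sigma(\alpha)=(\beta,\delta)$ if $\alpha\geq\beta$, and $\sigma(\alpha)=(0,0)$ otherwise.

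Every $M_\beta$ will have density character at most $\fc$, and hence cardinality $\fc$. Once it is constructed, we can therefore list as $(B_{\beta,\delta},\theta_{\beta,\delta})_{\delta<\fc}$ all pairs consisting of a separable subalgebra of $M_\beta$ and an embedding of it into $M_\beta$. Given $M_\alpha$, let $(B,\theta)$ be the pair indexed by $\sigma(\alpha)$. If
\begin{equation}\label{test}
\gamma(B\subset M_\alpha)\geq\kappa\quad\text{and}\quad\gamma(\theta(B)\subset M_\alpha)\geq\kappa,
\end{equation}
put $M_{\alpha+1}=\HNN(M_\alpha,B,\theta)$. Otherwise put $M_{\alpha+1}=M_\alpha$. Take inductive limits at limit ordinals.

By Proposition \ref{hnn-gap} and induction, $\gamma(M_\alpha)\geq\kappa$ for every $\alpha\leq\fc$. So $M$ is a \twoone factor, and its density character is at most $\fc$. Since $\fc$ has uncountable cofinality, every separable subalgebra of $M$ lies in some $M_\beta$ with $\beta<\fc$.

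Let $\pi_1,\pi_2$ be as in (3). The pair $(\pi_1(A),\pi_2\circ\pi_1^{-1})$ is considered at some stage $\alpha$. By \eqref{down}, it satisfies \eqref{test} at that stage. So a unitary of $M_{\alpha+1}$ conjugates $\pi_1$ to $\pi_2$. The last sentence of (3) is Proposition \ref{commutant-gap}. In particular all Haar unitaries of $M$ are conjugate, so the density character is exactly $\fc$ by the elementary Proposition \ref{prop-density} below.
\end{proof}

There are $\fc$ isomorphism classes of separable tracial von Neumann algebras. Let $U$ be the tensor product of $L^\infty[0,1]$ and one representative of each class. Then $U$ has density character at most $\fc$, has diffuse center, and contains every separable tracial von Neumann algebra.

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{connes}, choose $F\subset\cU(N)$ with $\kappa=\gamma(N)>0$. Put $M_0=N*U$. The $N$-bimodule $L^2(M_0)\ominus L^2(N)$ is a multiple of $L^2(N)\otimes L^2(N)$, whose gap is at least $\kappa$ by Proposition \ref{commutant-gap} with $A=\C$. Hence $\gamma(M_0)\geq\kappa$.

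Let $M$ be given by Theorem \ref{tower}. Since $\gamma(M)\geq\kappa$, it is non Gamma and $N'\cap M^\omega=\C$. Every separable $A$ has an embedding $\iota:A\to U\subset M$. The algebra $\iota(A)'\cap M$ contains the center of $U$, so it is diffuse. By Theorem \ref{tower}(3), every embedding $\pi$ with $\pi(A)'\cap M^\omega$ diffuse is conjugate to $\iota$. The converse is clear.
\end{proof}

\subsection{On conjugating property (T) subalgebras}
For Theorem \ref{thmA} we start the tower with a different algebra. The next lemma is the reason for this choice.

\begin{lem}\label{T-commutant}
Let $U_1,U_2$ be copies of $U$, and let $(M_\alpha)_{\alpha\leq\fc}$ be a chain as in Theorem \ref{tower} with $M_0=U_1*U_2$. If $P\subset pMp$ is a \twoone factor with property (T), then $P'\cap pMp$ is diffuse.
\end{lem}

\begin{proof}
Say that a subalgebra $B\subset M$ is \emph{good} if $P'\cap pMp$ is diffuse for every nonzero projection $p\in B$ and every property (T) \twoone subfactor $P\subset pBp$. Each $U_i$ is good, because $pU_ip$ has diffuse center. We prove by induction that every $M_\alpha$ is good. Assume this for all $\beta<\alpha$.

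\emph{Step 1. For every property (T) \twoone subfactor $P\subset pM_\alpha p$ there is a good subalgebra $B\subset M_\alpha$ with $P\prec_{M_\alpha}B$.}

If $\alpha=0$ or $\alpha$ is a successor, this follows from Theorem \ref{ipp}. Suppose $\alpha$ is a limit ordinal. For $\beta<\alpha$ consider the vector $\xi_\beta=pe_{M_\beta}p$ in $pL^2(\langle M_\alpha,e_{M_\beta}\rangle)p$. As $\beta\to\alpha$ we have $\|\xi_\beta\|=\|E_{M_\beta}(p)\|_2\to\|p\|_2$, and for $x\in P$,
\[
\|x\xi_\beta-\xi_\beta x\|\leq\|[x,e_{M_\beta}]\|_{2,\Tr}=\sqrt2\,\|x-E_{M_\beta}(x)\|_2\longrightarrow0.
\]
By \eqref{kazhdan}, this $P$-bimodule has a nonzero central vector for large $\beta$. Thus $P\prec_{M_\alpha}M_\beta$.

\emph{Step 2. $M_\alpha$ is good.}

Let $P\subset pM_\alpha p$ be as above and put $C=P'\cap pMp$. We claim that every nonzero projection $f\in P'\cap pM_\alpha p$ dominates a nonzero projection $e\in P'\cap pM_\alpha p$ such that $eCe$ is diffuse. By maximality, $p$ is then a sum of such projections, and so $C$ is diffuse.

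Apply Step 1 to $Pf\cong P$. We obtain a good algebra $B\subset M_\alpha$, nonzero projections $r\in P$ and $q\in B$, a unital normal $*$-homomorphism $\psi:rPr\to qBq$, and a nonzero partial isometry $v\in rfM_\alpha q$ with $xv=v\psi(x)$ for $x\in rPr$. The algebra $\psi(rPr)$ is a \twoone factor with property (T). Since $B$ is good, $D=\psi(rPr)'\cap qMq$ is diffuse.

We have $v^*v\in D$ and $vv^*\in(rPr)'\cap rM_\alpha r$. So $vv^*=re$ for a nonzero projection $e\in P'\cap pM_\alpha p$, and $e\leq f$ because $re\leq rf$. Conjugation by $v$ maps the diffuse algebra $v^*vDv^*v$ isomorphically onto
\[
vv^*\big((rPr)'\cap rMr\big)vv^*=r(eCe)\cong eCe.
\]
This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The algebras with no property (T) \twoone subfactor in any corner form a proper hereditary class, which contains all separable algebras with Haagerup's property. The separable Connes embeddable algebras form a hereditary class, which is proper by \cite{MIP}. A finite union of proper hereditary classes is again proper and hereditary: it omits the tensor product of algebras omitted by the individual classes. So we may assume that $\cC$ contains all algebras of types (1) and (2).

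Choose a separable $P\notin\cC$. By Theorem \ref{cdi}, there is a property (T) \twoone factor $Q\supset P\vn R$. Every nonzero projection of $Q$ is equivalent to one in $R$, so every corner of $Q$ contains a copy of $P$. Consequently
\begin{equation}\label{avoid}
\text{no corner of $Q$ embeds in a corner of a member of $\cC$.}
\end{equation}
Let $F_0\subset\cU(Q)$ and $\kappa>0$ be as in \eqref{kazhdan}. Put $M_0=U_1*U_2$, and choose copies $Q_i\subset U_i$ of $Q$. Let $F_i\subset Q_i$ correspond to $F_0$, and let $F$ be the family formed by $F_1$ and $F_2$.

We check that $\gamma(M_0)\geq\kappa$. Let $x\in M_0$ have trace zero, and put $x_i=E_{U_i}(x)$. As a $Q_i$-bimodule, $L^2(M_0)\ominus L^2(U_i)$ is a multiple of the coarse bimodule, so it has no nonzero central vectors. Therefore
\[
\sum_{u\in F_i}\|[u,x]\|_2^2\geq\sum_{u\in F_i}\|[u,x-x_i]\|_2^2\geq\kappa\big(\|x\|_2^2-\|x_i\|_2^2\big).
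\]
The spaces $L^2(U_i)\ominus\C$ are orthogonal, so $\|x_1\|_2^2+\|x_2\|_2^2\leq\|x\|_2^2$. Adding the two inequalities gives $\cE(x)\geq\kappa\|x\|_2^2$.

Let $M$ be given by Theorem \ref{tower}. It is a non Gamma \twoone factor of density character $\fc$, and it contains every separable algebra. Let $\pi:A\to M$ be an embedding of a separable algebra. By Theorem \ref{tower}(3), it remains to show in each case that $\gamma(\pi(A)\subset M)\geq\kappa$ or that $\pi(A)'\cap M^\omega$ is diffuse.

Suppose $A\in\cC$. A unital normal $*$-homomorphism defined on a \twoone factor preserves normalized traces, so \eqref{avoid} gives $Q_1\not\prec_M\pi(A)$. By Theorem \ref{popa}, $L^2(M)\otimes_{\pi(A)}L^2(M)$ has no nonzero $Q_1$-central vector. Hence $\gamma(\pi(A)\subset M)\geq\kappa$ by \eqref{kazhdan}.

Suppose $A$ has property Gamma. Then $\pi(A)'\cap M^\omega$ contains a unital copy of $A'\cap A^\omega$, so it is diffuse.

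Suppose $A$ has property (T). Write $A=\bigoplus_jAz_j$ with central projections $z_j$, where each summand has diffuse center or is a factor. Then $\pi(A)'\cap M$ is the direct sum of the algebras $\pi(Az_j)'\cap\pi(z_j)M\pi(z_j)$. Such an algebra is clearly diffuse if $Az_j$ has diffuse center or is a matrix algebra. Otherwise $Az_j$ is a \twoone factor with property (T), and Lemma \ref{T-commutant} applies. So $\pi(A)'\cap M$ is diffuse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\cC$ is proper, apply Theorem \ref{thmA}. Conversely, suppose that every separable algebra embeds uniquely in a \twoone factor $M$. Let $A\subset M$ be generated by a finite set. The algebra $A\vn R$ embeds in $M$, and the restriction of this embedding to $A$ is conjugate to the inclusion. So $A$ commutes with a copy of $R$. Hence $M$ has property Gamma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
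Let $M$, $F$, $\kappa$, $Q_1$ and $Q_2$ be as in the proof of Theorem \ref{thmA}. We choose a separable subalgebra $S\subset M$ containing $Q_1$, $Q_2$ and a copy of the given algebra, such that
\begin{equation}\label{closed}
\inf_{w\in\cU(S)}\sum_{j=1}^n\|x_jw-wy_j\|_2=\inf_{w\in\cU(M)}\sum_{j=1}^n\|x_jw-wy_j\|_2
\end{equation}
for all $n$ and all $x_j,y_j\in S$. To do so, start with any separable subalgebra containing these three algebras. For each tuple from a countable dense subset, adjoin a sequence of unitaries of $M$ approaching the infimum on the right. Repeat this countably many times and take the closure of the union. Since $S$ is diffuse and $\gamma(S)\geq\kappa$, it is a non Gamma \twoone factor.

Let $A$ have property (T), and let $\pi_1,\pi_2:A\to S$ be embeddings. Choose a maximal partial isometry $v\in S$ with $\pi_1(a)v=v\pi_2(a)$ for all $a\in A$. The projections $e_1=1-vv^*$ and $e_2=1-v^*v$ commute with $\pi_1(A)$ and $\pi_2(A)$ respectively. Suppose that $e_1\neq0$.

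By Theorem \ref{thmA} there is $u\in\cU(M)$ with $\pi_1(a)u=u\pi_2(a)$ for all $a$. The partial isometry $vu^*$ lies in the finite algebra $\pi_1(A)'\cap M$, so it extends to a unitary $c$ of that algebra. The unitary $w=cu$ intertwines $\pi_1$ and $\pi_2$ and satisfies $wv^*v=v$. Hence $e_1w=we_2$. By \eqref{closed} and separability, there are $w_n\in\cU(S)$ such that
\[
\|e_1w_n-w_ne_2\|_2\to0\quad\text{and}\quad\|\pi_1(a)w_n-w_n\pi_2(a)\|_2\to0\quad(a\in A).
\]

Make $L^2(S)$ an $A$-bimodule, using $\pi_1$ on the left and $\pi_2$ on the right. The $w_n$ are tracial vectors, and they are asymptotically central. By property (T), for large $n$ there is a central vector $\eta$ with $\|\eta-w_n\|_2<\|e_1\|_2/2$. For large $n$ we also have $\|e_1w_ne_2\|_2>\|e_1\|_2/2$. So $e_1\eta e_2$ is a nonzero central vector. The partial isometry $v'$ in its polar decomposition lies in $e_1Se_2$ and intertwines $\pi_1$ and $\pi_2$. Then $v+v'$ contradicts the maximality of $v$. Thus $e_1=0$, and $v$ is a unitary.
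\end{proof}

\subsection*{Miscellaneous results}
The first observation is elementary and presumably known.

\begin{prop}\label{prop-density}
If all Haar unitaries of a \twoone factor $M$ are conjugate, then $M$ has density character at least $\fc$.
\end{prop}

\begin{proof}
Fix a Haar unitary $v$. For each $\lambda\in\mathbb{T}$ there is a unitary $u_\lambda$ with $u_\lambda vu_\lambda^*=\lambda v$. The $u_\lambda$ are eigenvectors of $\Ad(v)$ for distinct eigenvalues, so they are orthonormal.
\end{proof}

\begin{prop}\label{prop-endpoint}
Suppose that $M$ is a non Gamma \twoone factor in which every separable subalgebra of $M$ embeds uniquely. Then some separable algebra does not embed in $M$, the density character of $M$ is $\fc$, and $M$ has a separable subfactor from which no Haar unitary of $M$ is free.
\end{prop}

\begin{proof}
The first assertion follows from Theorem \ref{thmB}. Since $M$ is non Gamma, it has a separable subalgebra $A$ which commutes with no trace zero unitary. So $A'\cap M$ has a minimal projection $e$. Let $N\subset M$ be a separable \twoone subfactor containing $A$ and $e$. If $y\in N'\cap M$, then $ye\in\C e$. As $N$ is a factor, this forces $y\in\C$. Hence $N'\cap M=\C$.

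Suppose two elements $x,y\in M$ have the same joint $*$-distribution with $N$. Then there is an embedding $W^*(N,x)\to M$ which fixes $N$ and sends $x$ to $y$. It is implemented by a unitary in $N'\cap M=\C$, so $x=y$. There are at most $\fc$ such distributions, so $M$ has cardinality at most $\fc$. Together with Proposition \ref{prop-density}, this gives the second assertion. Finally, a Haar unitary $w$ free from $N$ would have the same joint distribution with $N$ as $-w$.
\end{proof}

\begin{remark}\label{rem-closure}
Both closure conditions are needed in Theorem \ref{thmB}.

The separable non Gamma \twoone factors form a proper class that is closed under corners. Suppose they all embed uniquely in a non Gamma factor $M$. Let $N\subset M$ be a separable \twoone subfactor containing a finite set which witnesses that $M$ is non Gamma. Then $N$ is non Gamma, and so is $(N\vn R)*R$. The latter embeds in $M$, so by uniqueness $N$ commutes with a copy of $R$. This is a contradiction.

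The separable algebras with a one dimensional direct summand of trace at least $1/2$ form a proper class that is closed under subalgebras. Suppose they all embed uniquely in $M$, and let $p\in M$ be a projection of trace $1/2$. Considering the algebras $A\oplus\C$ shows that every separable $A$ embeds uniquely in $pMp$. Then $pMp$ has property Gamma by Theorem \ref{thmB}, and hence so does $M$.
\end{remark}

\begin{remark}\label{rem-entropy}
Let $M$ be the factor constructed for Theorem \ref{thmA}. By Proposition \ref{commutant-gap}, the pair $(\C,\mathrm{id})$ always satisfies \eqref{test}. So $M_{\alpha+1}=M_\alpha*L(\mathbb{Z})$ for unboundedly many $\alpha$. Given Haar unitaries $u_1,u_2\in M$, there is therefore a Haar unitary $w$ free from both. Each algebra $W^*(u_i,w)\cong L(\mathbb{F}_2)$ embeds uniquely in $M$, so it commutes with a Haar unitary $z_i$. Consecutive terms of the sequence $u_1,z_1,w,z_2,u_2$ commute. Thus $M$ has a single sequential commutation orbit in the sense of \cite{KP}, and its 1-bounded entropy is non positive by the argument in \cite[Section 3.2]{GKPT}.
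\end{remark}

\end{document}
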